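\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\begin{center}
\textbf{THE MAXIMUM NUMBER OF POINTS ON A CURVE OF GENUS $4$ OVER $\F_{2^n}$
IS WITHIN $380$ OF THE SERRE-WEIL BOUND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.0cm

\markboth{\textsc{Curves of genus $4$ over $\F_{2^n}$}}
{\textsc{Curves of genus $4$ over $\F_{2^n}$}}
\pagestyle{myheadings}

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\F_q$, and put
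$m=\lfloor 2\sqrt q\rfloor$. We prove that for \emph{every} power $q=2^n$ of
$2$,
\begin{equation}\label{main}
q+1+4m-380\ \le\ N_q(4)\ \le\ q+1+4m .
\end{equation}
The inequality on the right is the Serre-Weil bound
$|\#C(\F_q)-q-1|\le gm$, and the inequality on the left is new. We also show
that the upper bound is attained whenever $m$ is odd and
$m^2\equiv 4q \pmod{49}$. This gives the exact value of $N_q(4)$ for
$q=2^{45}$, $2^{61}$ and $2^{99}$, for example. The same construction shows
that $N_q(8)\ge q+1+8m-760$.

Our starting point is the theorem of Savitt \cite{savitt}, completed by an
appendix of Lauter, that $N_8(4)=25$. Howe and Lauter \cite{hl} reproved it
without a large computer search, and found $N_{16}(4)=45$ and
$N_{128}(4)=215$. Howe \cite{howe1} then determined $N_q(4)$ for all but six
of the prime powers $q<100$. These results treat one field at a time. When
$n\ge 6$ is even, supersingular curves of genus $4$ attain the Weil bound
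over $\F_{2^n}$ (see \cite{gv1} and \cite{aq}). The real content of
\eqref{main} is therefore for odd $n$, as in Savitt's theorem. There
supersingular curves fall short of the bound by a positive multiple of
$\sqrt q$.

Serre \cite[\S4.3]{serre} asked whether, for fixed $g$, the defect
$q+1+gm-N_q(g)$ stays bounded as $q$ varies. It does for $g\le 2$. In genus
$3$, Lauter and Serre \cite{ls} showed that some curve comes within $3$ of
either the upper or the lower Serre-Weil bound, and Nart and Ritzenthaler
\cite{nr} found $N_q(3)$ for infinitely many odd powers of $2$. In genus $4$,
Howe \cite{howe2} gave a construction in odd characteristic which is expected,
on heuristic grounds, to produce curves of small defect. The best proved
estimate that we know for all large odd $n$ is that of Bergstr\"om, Howe,
Lorenzo Garc\'ia and Ritzenthaler \cite{bhlr}, namely
$N_q(4)\ge q+1+(8-\varepsilon)\sqrt q$ for $q$ large in terms of
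$\varepsilon$. The estimate \eqref{main} replaces the loss of
$\varepsilon\sqrt q$ by a constant, and answers Serre's question for genus $4$
in characteristic $2$.

The method is to build a curve whose Jacobian is isogenous to the fourth power
of an ordinary elliptic curve with many points. In section \ref{modular} we
observe that in characteristic $2$ the values of $1/j$ on the eight curves
$7$-isogenous to a given ordinary curve form an affine space over $\F_2$. The
polynomials involved are those of Nicolas and Serre \cite{ns}. In section
\ref{reductions} we attach a hyperelliptic curve with split Jacobian to any
such affine space. This step uses the relation between Kloosterman sums and
elliptic curves \cite{lw}, and is a form of the fibre product construction of
van der Geer and van der Vlugt \cite{gv2}. In section \ref{constructions} we
combine the two. The field $\F_q$ must contain all eight values of $1/j$, and
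this can be arranged for every $n$ because $2$ is a square modulo $7$.

A second construction, with isogenies of degree $3$, gives for every $n$ a
curve of genus $4$ within $20$ of one of the two Serre-Weil bounds. In section
\ref{exact} we prove matching upper bounds. One consequence is the exact
value, for infinitely many odd $n$, of
$$D_q=\max_C\ |\#C(\F_q)-q-1| ,$$
where $C$ runs over the curves of genus $4$ over $\F_q$. We do not determine
$N_{2^n}(4)$ for all $n$, we do not expect the constant $380$ to be optimal,
and we prove nothing in odd characteristic.

\section{Modular polynomials in characteristic $2$}\label{modular}

Let $\ell$ be an odd prime and let $\Phi_\ell(X,Y)\in\Z[X,Y]$ be the classical
modular polynomial. We need the following standard facts (see
\cite[Chapter 5]{lang} and \cite{igusa}). The polynomial $\Phi_\ell$ is
symmetric, and is monic of degree $\ell+1$ in each variable. If $E$ is an
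elliptic curve over an algebraically closed field of characteristic different
from $\ell$, then
\begin{equation}\label{phiroots}
\Phi_\ell(j(E),Y)=\prod_G\bigl(Y-j(E/G)\bigr),
\end{equation}
where $G$ runs over the $\ell+1$ subgroups of $E$ of order $\ell$. Finally, if
$j(z)=z^{-1}+744+\cdots$ is the expansion of the modular invariant, then
\begin{equation}\label{phiseries}
\Phi_\ell(j(z^\ell),Y)=\bigl(Y-j(z^{\ell^2})\bigr)
\prod_{\zeta^\ell=1}\bigl(Y-j(\zeta z)\bigr).
\end{equation}

In characteristic $2$ an elliptic curve is supersingular exactly when $j=0$,
and supersingularity is preserved by isogeny. So \eqref{phiroots} and symmetry
give $\Phi_\ell(X,0)\equiv X^{\ell+1}\pmod 2$. Define
$$F_\ell(X,Y)=(XY)^{\ell+1}\,\Phi_\ell(1/X,1/Y)\ \bmod 2 .$$
Then $F_\ell\in\F_2[X,Y]$ is symmetric, it is monic of degree $\ell+1$ in each
variable, and $F_\ell(X,0)=X^{\ell+1}$. For an ordinary elliptic curve $E$ in
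characteristic $2$, write $c(E)=1/j(E)$. Equation \eqref{phiroots} becomes
\begin{equation}\label{Froots}
F_\ell(c(E),Y)=\prod_G\bigl(Y-c(E/G)\bigr).
\end{equation}

The polynomials $F_\ell$ occur in \cite[\S3]{ns}, where $F_3$ is written out
and a table for $\ell\le 257$ due to Del\'eglise is cited. We need only two of
them. We give a proof, since it explains their special shape.

\begin{prop}\label{polys}
We have
$$F_3(X,Y)=Y^4+XY+X^4,\qquad F_7(X,Y)=Y^8+X^2Y^2+XY+X^8 .$$
\end{prop}

\begin{proof}
We have $j=E_4^3/\Delta$ with $E_4\equiv 1\pmod 2$, and
$\Delta\equiv z\prod_{i\ge1}(1-z^{8i})^3 \pmod 2$. By Jacobi's identity,
$1/j(z)$ therefore reduces modulo $2$ to
$$\theta(z)=\sum_{t>0\ \rm odd}z^{t^2}=z+z^9+z^{25}+z^{49}+\cdots .$$
Let $\ell$ be $3$ or $7$. The $\ell$-th roots of unity in characteristic $2$
are the nonzero elements of the field $\F_{\ell+1}$. Reducing
\eqref{phiseries} modulo a prime above $2$, we see that the roots of
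$F_\ell(\theta(z^\ell),Y)$ are $\theta(z^{\ell^2})$ and the $\theta(\alpha z)$
for $\alpha\in\F_{\ell+1}^\times$.

Let $A_s$ be the sum of the terms $z^{t^2}$ of $\theta$ with
$t^2\equiv s\pmod\ell$, so that $A_0=\theta(z^{\ell^2})$. The nonzero squares
modulo $7$ are $1,2,4$, and the only one modulo $3$ is $1$. Hence the roots are
the series $A_0+h(\alpha)$ for $\alpha\in\F_{\ell+1}$, where
$$h(\alpha)=\alpha A_1\quad(\ell=3),\qquad
h(\alpha)=\alpha A_1+\alpha^2A_2+\alpha^4A_4\quad(\ell=7).$$
The map $h$ is additive. It is injective because
$h(\alpha)=\alpha z+\cdots$. So the roots form a coset of a finite additive
group, and $F_\ell(\theta(z^\ell),Y)$ is an additive polynomial in $Y$ plus a
constant. Since $\theta(z^\ell)$ is transcendental over $\F_2$, every exponent
of $Y$ occurring in $F_\ell$ is zero or a power of $2$. By symmetry the same
is true of $X$, and so
$$F_\ell=X^{\ell+1}+Y^{\ell+1}+\sum_{a,b}\gamma_{ab}X^aY^b,$$
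where $a$ and $b$ run over the powers of $2$ from $1$ to $(\ell+1)/2$.

Now substitute $X=\theta(z)$ and $Y=\theta(z^\ell)$, which makes $F_\ell$
vanish. All exponents of $z$ in $X^aY^b$ are congruent to $a+\ell b$ modulo
$8$. A monomial which is alone in its residue class must therefore have
coefficient $0$.

For $\ell=3$, the monomials $X^4$, $Y^4$, $XY$ lie in the class $4$, while
$XY^2$, $X^2Y$, $X^2Y^2$ lie in the classes $7$, $5$, $0$. The coefficient of
$z^4$ then gives $\gamma_{11}=1$.

For $\ell=7$, the monomials $X^8$, $Y^8$ and $(XY)^a$ lie in the class $0$,
while the six monomials with $a\ne b$ lie in six distinct nonzero classes.
Modulo $z^{33}$ we have
\begin{align*}
X^8+Y^8&\equiv z^8, & XY&\equiv z^8+z^{16}+z^{32},\\
(XY)^2&\equiv z^{16}+z^{32}, & (XY)^4&\equiv z^{32}.
\end{align*}
Thus $\gamma_{11}=\gamma_{22}=1$ and $\gamma_{44}=0$.
\end{proof}

\begin{cor}\label{affine}
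Let $E$ be an ordinary elliptic curve in characteristic $2$. As $G$ runs over
the subgroups of order $7$, the eight elements $c(E/G)$ are distinct and
nonzero, and they form a coset of a $3$-dimensional $\F_2$-vector space.
\end{cor}

\begin{proof}
Put $c=c(E)\ne0$. These elements are the solutions of $Y^8+c^2Y^2+cY=c^8$,
and the left side is a separable additive polynomial.
\end{proof}

\section{Reductions}\label{reductions}

From now on $q=2^n$ and $k=\F_q$. We write $\Tr$ for the trace from $k$ to
$\F_2$, and put $\psi(a)=(-1)^{\Tr(a)}$. We use freely the theorem of Tate
\cite{tate1} that abelian varieties over $k$ with the same characteristic
polynomial of Frobenius are isogenous over $k$.

Suppose that $f\in k(v)$ has exactly $s\ge1$ poles over $\overline k$, all
simple. Then the smooth projective curve with equation $y^2+y=f(v)$ is
geometrically irreducible of genus $s-1$ \cite[Proposition 3.7.8]{sti}. Its
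number of $k$-points is
\begin{equation}\label{count}
q+1+\sum_{v\in\PP^1(k),\ f(v)\ne\infty}\psi(f(v)).
\end{equation}
Adding a constant $\delta\in k$ to $f$ multiplies all the eigenvalues of
Frobenius by $\psi(\delta)$. When $\psi(\delta)=-1$ we obtain the quadratic
twist.

\subsection{Elliptic curves and Kloosterman sums}

For $c\in k^\times$ put
$$K(c)=\sum_{u\in k^\times}\psi(cu+1/u),$$
and let $E_c$ be the elliptic curve $Y^2+XY=X^3+c$, which has $j$-invariant
$1/c$. Note that $K(c^2)=K(c)$. If $x$ is an odd integer, let $x^*$ be the
unique element of $\{x,-x\}$ for which $q+1+x^*$ is divisible by $4$. The next
lemma is well known; see \cite{lw}.

\begin{lemma}\label{kloost}
The curve $E_c$ has $q+1+K(c)$ points over $k$. If $E$ is any elliptic curve
over $k$ with $q+1+x$ points and $x$ is odd, then $E$ is ordinary and
$K(c(E))=x^*$.
\end{lemma}

\begin{proof}
The curve $E_c$ has one point at infinity and one point with $X=0$. For
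$X\in k^\times$ its equation reads $(Y/X)^2+(Y/X)=X+c/X^2$, and this has
$1+\psi(X+c^{1/2}/X)$ solutions. The total is $q+1+K(c^{1/2})=q+1+K(c)$. This
number is divisible by $4$, because $(c^{1/4},c^{1/2})$ is a $k$-point of
order $4$.

A curve $E$ with odd trace is ordinary, and so its only automorphisms are
$\pm1$. It is therefore isomorphic to $E_{c(E)}$ or to the quadratic twist of
that curve. Hence $K(c(E))=\pm x$, and divisibility by $4$ fixes the sign.
\end{proof}

\subsection{From affine subspaces to hyperelliptic curves}

Let $U\subset k$ be an $\F_2$-subspace with $g=2^r$ elements, and let
$S=d+U$ be a coset of $U$ in $k$ which does not contain $0$. Write
$$L(Y)=\prod_{w\in U}(Y-w)=\sum_{i=0}^r l_iY^{2^i},$$
so that $l_r=1$ and $l_0\ne0$. Define
$$P(v)=\sum_{i=0}^r l_i^{1/2^i}\,v^{2^{r-i}},\qquad \lambda=L(d)^{1/g}.$$

\begin{prop}\label{hyp}
The curve
$$C_S:\quad y^2+y=\lambda v+\frac1{P(v)}$$
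has genus $g$, and its Jacobian is isogenous over $k$ to
$\prod_{a\in S}E_a$.
\end{prop}

\begin{proof}
The polynomial $P$ has degree $g$ and derivative $1$. Also $\lambda\ne0$,
since $d\notin U$. So $\lambda v+1/P(v)$ has $g+1$ poles, all simple, and
$C_S$ has genus $g$.

The trace is unchanged by squaring. Therefore, for $a,v\in k$,
\begin{equation}\label{adjoint}
\Tr\bigl(aP(v)\bigr)=\sum_{i=0}^r\Tr\bigl(a^{2^i}l_i\,v^{g}\bigr)
=\Tr\bigl(L(a)v^g\bigr).
\end{equation}
It follows that, for the trace form, the orthogonal complement of the subspace
$P(k)$ is $\{a\in k:L(a)=0\}=U$. Thus $P$ maps $k$ onto $U^\perp$, and each
element of $U^\perp$ has $g$ preimages. Taking $a=d$ in \eqref{adjoint} gives
$\Tr(dP(v))=\Tr(\lambda v)$. Hence
\begin{align*}
\sum_{a\in S}K(a)
&=\sum_{u\in k^\times}\psi(du+1/u)\sum_{w\in U}\psi(wu)
=g\sum_{u\in U^\perp,\ u\ne0}\psi(du+1/u)\\
&=\sum_{v\in k,\ P(v)\ne0}\psi\bigl(\lambda v+1/P(v)\bigr).
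\end{align*}
By \eqref{count} and Lemma \ref{kloost}, the trace of Frobenius of $C_S$ is
the sum of the traces of Frobenius of the $E_a$.

The same computation is valid over each finite extension of $k$, with the same
$P$ and $\lambda$. So the Jacobian of $C_S$ and $\prod_{a\in S}E_a$ have the
same characteristic polynomial of Frobenius.
\end{proof}

\section{Constructions}\label{constructions}

We use the following existence theorem \cite[Theorems 4.1 and 4.2]{wat}. Let
$x$ be an odd integer with $x^2<4q$, and let $\OO$ be the ring of integers of
$\Q(\sqrt{x^2-4q})$. Then there is an elliptic curve over $k$ which has
$q+1+x$ points and whose endomorphism ring is $\OO$.

\subsection{Isogenies of degree $7$}

\begin{thm}\label{seven}
Let $q$ be a power of $2$, and let $x$ be an odd integer with
$$x^2<4q\qquad\text{and}\qquad x^2\equiv4q\pmod{49}.$$
For $g=4$ and for $g=8$ there is a hyperelliptic curve of genus $g$ over
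$\F_q$ with exactly $q+1+gx$ points. Its Jacobian is isogenous to the $g$-th
power of an elliptic curve with $q+1+x$ points.
\end{thm}

\begin{proof}
Take $E$ over $k$ with $q+1+x$ points and with endomorphism ring the maximal
order $\OO$. Let $\pi\in\OO$ be its Frobenius endomorphism. The order
$\Z[\pi]$ has discriminant $x^2-4q$, which is divisible by $49$. The
discriminant of $\OO$ is not divisible by $49$. So $7$ divides the conductor
of $\Z[\pi]$, and $\pi\in\Z+7\OO$. This means that $\pi$ acts on $E[7]$ as a
scalar, and so all eight subgroups $G$ of order $7$ are defined over $k$.

Each $E/G$ is then defined over $k$ and isogenous to $E$ over $k$, so it has
$q+1+x$ points. By Lemma \ref{kloost}, every element $a$ of
$$S_8=\{c(E/G)\}\subset k^\times$$
satisfies $K(a)=x^*$. By Corollary \ref{affine}, the set $S_8$ is a coset of a
$3$-dimensional subspace of $k$. Choose inside it a coset $S_4$ of a
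$2$-dimensional subspace.

By Proposition \ref{hyp}, the curve $C_{S_g}$ is hyperelliptic of genus $g$,
and its Jacobian is isogenous to a product of $g$ elliptic curves, each with
$q+1+x^*$ points. If $x^*=x$ we take $C_{S_g}$ itself, and if $x^*=-x$ we take
its quadratic twist.
\end{proof}

\begin{cor}\label{defect}
For every power $q$ of $2$ we have
$$N_q(4)\ge q+1+4m-380\qquad\text{and}\qquad N_q(8)\ge q+1+8m-760 .$$
In each case there is a hyperelliptic curve with at least this many points.
\end{cor}

\begin{proof}
Let $g$ be $4$ or $8$. We need a curve with at least $q+1+g(m-95)$ points. If
$m\le95$, take any hyperelliptic curve of genus $g$ over $k$. Either it or its
quadratic twist has at least $q+1$ points, which suffices.

Suppose that $m\ge96$. Since $10^2\equiv2\pmod{49}$, the residue of $4q$ is
the square of a unit modulo $49$. The odd solutions of $x^2\equiv4q\pmod{49}$
therefore fill two distinct residue classes modulo $98$. Consecutive odd
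solutions differ by an even number smaller than $98$, so there is one with
$m-95\le x\le m$. We have $0<x\le2\sqrt q$, and $x^2\ne4q$ because $x$ is odd.
Now apply Theorem \ref{seven}.
\end{proof}

This proves \eqref{main}.

\subsection{Isogenies of degree $3$}

The next construction asks much less of $x$, but it does not let us choose the
sign of the trace. It is a characteristic $2$ analogue of the covers with
group $(\Z/2\Z)^2$ used in \cite{howe2}. The equality $K(c)=K(d)$ which it
uses is an identity of Helleseth and Zinoviev \cite{hz}; for the
interpretation of such identities by modular curves, see \cite{lis}.

\begin{thm}\label{three}
Let $q=2^n$, and let $x$ be an odd integer with $x^2<4q$. Suppose that
$3\mid x$ if $n$ is odd, and that $3\nmid x$ if $n$ is even. Then there is a
curve of genus $4$ over $\F_q$ whose number of points is either $q+1+4x$ or
$q+1-4x$.
\end{thm}

\begin{proof}
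Take $E$ over $k$ with $q+1+x$ points. The hypothesis says that $T^2+xT+q$ has
a root modulo $3$. So Frobenius has an eigenvector in $E[3]$, and $E$ has a
subgroup $G$ of order $3$ defined over $k$. Put $c=c(E)$, $d=c(E/G)$ and
$B=c+d$. Lemma \ref{kloost} gives $K(c)=K(d)=x^*$. By \eqref{Froots} and
Proposition \ref{polys} we have $B^4=cd$, and in particular $B\ne0$. Set
$$f_1=\frac{c^2}{B}\,u+\frac Bu,\qquad
f_2=\frac{d^2}{B}\,(u+1)+\frac B{u+1},\qquad
f_3=Bu+\frac B{u^2+u},$$
and let $\delta=d^2/B$. Then $f_1+f_2=f_3+\delta$.

The curves $y^2+y=f_1$ and $y^2+y=f_2$ have genus $1$. By \eqref{count} they
have $q+1+K(c^2)$ and $q+1+K(d^2)$ points, and both numbers equal $q+1+x^*$.

Next apply Proposition \ref{hyp} to $S=\{c,d\}$. Here $L(Y)=Y^2+BY$, so that
$P(v)=Bv^2+v$ and $\lambda=(cd)^{1/2}=B^2$. The substitution $v=u/B$ turns
$C_S$ into the curve $y^2+y=f_3$. This curve therefore has genus $2$ and has
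$q+1+2x^*$ points.

Let $C$ be the smooth projective curve defined by
\begin{equation}\label{fibre}
y_1^2+y_1=f_1+\delta,\qquad y_2^2+y_2=f_2+\delta .
\end{equation}
It is a cover of the $u$-line with group $(\Z/2\Z)^2$. Its three intermediate
double covers are the curves $y^2+y=f_i+\delta$ for $i=1,2,3$. All three are
ramified, so $C$ is geometrically irreducible. The Jacobian of $C$ is
isogenous to the product of their Jacobians \cite[Theorem B]{kr}. Hence $C$
has genus $1+1+2=4$, and it has $q+1+4\psi(\delta)x^*$ points.
\end{proof}

\begin{cor}\label{twenty}
For every power $q$ of $2$ we have $4m-20\le D_q\le4m$.
\end{cor}

\begin{proof}
The upper bound is the Serre-Weil bound, and the lower bound is trivial if
$m\le5$. Otherwise the six positive integers $m-5,\dots,m$ represent every
class modulo $6$, and so one of them satisfies the hypotheses of Theorem
\ref{three}.
\end{proof}

\section{Exact values}\label{exact}

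In this section $n\ge3$ is odd, and $\{2\sqrt q\}=2\sqrt q-m$. For a curve $C$
of genus $4$ over $k$ we write the characteristic polynomial of Frobenius as
$\prod_{i=1}^4(T^2+x_iT+q)$. The $x_i$ are then the roots of a monic
polynomial with integer coefficients. They are real, they satisfy
$|x_i|\le2\sqrt q$, and
$$\#C(k)=q+1+x_1+x_2+x_3+x_4 .$$

Our constructions use an odd integer $x$, so they cannot reach the Serre-Weil
bound when $m$ is even. We show that in this case $x=m-1$ is often the best
possible.

\subsection{Preliminary lemmas}

The first lemma is a case of the argument with the defect-$0$ dimension in
\cite{hl}. The second provides an auxiliary function of the kind used by Smyth
\cite{smyth}. It replaces the tables in Lauter's appendix to \cite{savitt}.

\begin{lemma}\label{notm}
If $m$ is even, then no $x_i$ is equal to $m$ or to $-m$.
\end{lemma}

\begin{proof}
For $n=3$ and $n=9$ we have $m=5$ and $m=45$, so $n$ takes neither of these
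values. Let $2^a$ be the exact power of $2$ dividing $m$, with $a\ge1$. The
integer $4q-m^2$ is divisible by $2^{\min(2a,\,n+2)}$, and
$$0<4q-m^2=(2\sqrt q-m)(2\sqrt q+m)<4\sqrt q=2^{n/2+2}.$$
Hence $2a<n/2+2$. Since $n\ge5$, this gives $2a<n$. The two roots of the
irreducible polynomial $T^2\pm mT+q$ therefore have $2$-adic valuations $a$
and $n-a$.

If some $x_i$ equals $\pm m$, then the Jacobian of $C$ has a simple factor
whose characteristic polynomial is $(T^2\pm mT+q)^e$, with $1\le e\le4$. By
Honda-Tate theory \cite[Th\'eor\`eme 1]{tate2}, the exponent $e$ is the
denominator of $a/n$. This denominator is odd, and $0<a/n<1/2$, so $a/n=1/3$.
The inequality $2a<n/2+2$ now gives $a<4$. As $n=3a$ is odd, we get $n=3$ or
$n=9$, and these values have been excluded.
\end{proof}

\begin{lemma}\label{aux}
For every real number $z>-(\sqrt5-1)/2$ we have
$$z^2\,|z^2-z-1|<e^{2z-3/2}.$$
\end{lemma}

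\begin{proof}
Put $H(z)=z^2|z^2-z-1|e^{-2z}$. Since $e^{-3/2}>0.22$, it is enough to show
that $H(z)<0.22$.

First let $z=-t$ with $0<t<(\sqrt5-1)/2$. Then $H(z)=p(t)e^{2t}$, where
$p(t)=t^2(1-t-t^2)$. The function $p$ increases up to
$t=(\sqrt{41}-3)/8=0.425\ldots$, where its value is less than $0.072$, and it
decreases afterwards. For $t\le1/2$ we get $H(z)<0.072\,e<0.2$. For $t\ge1/2$
we get $H(z)\le p(1/2)\,e^{\sqrt5-1}=e^{\sqrt5-1}/16<0.216$.

If $0\le z\le(\sqrt5+1)/2$, then $|z^2-z-1|\le5/4$ and $z^2e^{-2z}\le e^{-2}$,
so $H(z)<0.17$.

If $z>(\sqrt5+1)/2$, then $0<z^2-z-1<z(z-1)$, and so
$$H(z)\le\bigl(z^3e^{-3z/2}\bigr)\bigl((z-1)e^{-z/2}\bigr)
\le 8e^{-3}\cdot2e^{-3/2}<0.18 .$$
This covers all cases.
\end{proof}

\subsection{Sharpness of the constructions}

\begin{thm}\label{sharp}
Let $q=2^n$ with $n\ge3$ odd, and let $x$ be the largest odd integer with
$x\le m$. Suppose that $m$ is odd, or that $\{2\sqrt q\}<(\sqrt5-1)/2$. Then
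$D_q\le4x$. Moreover:
\begin{enumerate}
\item if $x^2\equiv4q\pmod{49}$, then $N_q(4)=q+1+4x$;
\item if $3\mid x$, then $D_q=4x$.
\end{enumerate}
\end{thm}

\begin{proof}
If $m$ is odd, then $D_q\le4x$ is the Serre-Weil bound. Suppose that $m$ is
even, so that $x=m-1$. Take a curve $C$ of genus $4$ and a sign
$\sigma=\pm1$, and put $z_i=m-\sigma x_i$. The $z_i$ are the roots of a monic
polynomial with integer coefficients, and
$$z_i\ge-\{2\sqrt q\}>-(\sqrt5-1)/2 .$$
No $z_i$ is zero, by Lemma \ref{notm}. No $z_i$ is a root of $z^2-z-1$, for
otherwise both roots would occur among the $z_i$, and one of them is
$-(\sqrt5-1)/2$. So the product below is a positive integer, and Lemma
\ref{aux} gives
$$1\le\prod_{i=1}^4z_i^2\,|z_i^2-z_i-1|<e^{2(z_1+z_2+z_3+z_4)-6}.$$
The integer $\sum z_i$ is thus at least $4$. In other words
$\sigma\sum x_i\le4m-4=4x$ for both signs $\sigma$, and $D_q\le4x$.

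Statements (1) and (2) now follow from Theorems \ref{seven} and \ref{three}.
\end{proof}

As in \cite{nr}, the irrationality of $\sqrt2$ yields infinitely many cases.

\begin{cor}\label{infinite}
The hypotheses of Theorem \ref{sharp}(2) hold for infinitely many odd $n$. For
these $n$ we have $D_q=4m$ if $m$ is odd, and $D_q=4m-4$ if $m$ is even.
\end{cor}

\begin{proof}
Write $n=2s-1$, so that $2\sqrt q=2^s\sqrt2$. The binary expansion of the
irrational number $\sqrt2/6$ contains the block $10$ infinitely often. Hence
for infinitely many $s$ the fractional part of $2^s\sqrt2/6$ lies in
$[1/2,3/4)$. For such $s$, the residue of $2\sqrt q$ modulo $6$ lies in
$[3,9/2)$. So either $m\equiv3\pmod6$, or else $m\equiv4\pmod6$ and
$\{2\sqrt q\}<1/2$. In both cases $x\equiv3\pmod6$.
\end{proof}

\noindent\textbf{Remark.} We cannot prove the corresponding statement for
Theorem \ref{sharp}(1). With $n=2s-1$ we have
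$4q\equiv(10\cdot2^s)^2\pmod{49}$. So $m$ is an odd solution of
$m^2\equiv4q\pmod{49}$ exactly when one of the two numbers
$2^s(\sqrt2\pm10)/98$ has fractional part in $[1/2,\,1/2+1/98)$. If $\sqrt2$
is normal in base $2$, as is conjectured, then this happens for a proportion
$1/49$ of all odd $n$.

\subsection{Examples}

\begin{itemize}

\item In each row of the following table, $m$ is odd and $49$ divides
$4q-m^2$.
\begin{center}
\vskip 0.2cm
\begin{tabular}{|c|r|r|}
\hline
$n$ & $m$ & $(4q-m^2)/49$\\
\hline
$45$ & $11863283$ & $98311$\\
$61$ & $3037000499$ & $120990343$\\
$99$ & $1592262918131443$ & $9173771043847$\\
\hline
\end{tabular}
\vskip 0.2cm
\end{center}
For these three fields, Theorem \ref{seven} and the Serre-Weil bound give
$$N_q(4)=q+1+4m\qquad\text{and}\qquad N_q(8)=q+1+8m .$$

\item The curve of genus $8$ in Theorem \ref{seven} has a simple equation.
With $c=c(E)$ we have $L(Y)=Y^8+c^2Y^2+cY$ and $L(d)=c^8$, so that $C_{S_8}$ is
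$$y^2+y=cv+\frac1{cv^8+cv^4+v}\,.$$
For instance, take $q=128$ and $x=13$, so that $x^2-4q=-7\cdot49$. Then
$\OO$ has discriminant $-7$, and we have $c=1$ and $x^*=-13$. The curve has
$25$ points, and its quadratic twist has $233$.

\item Let $\eta\in\F_8$ satisfy $\eta^3=\eta+1$, and take $c=\eta^6$ and
$d=\eta^3$ in the proof of Theorem \ref{three}. Then $B=\eta^4$,
$\delta=\eta^2$ and $K(c)=3$, and the curve \eqref{fibre} is
$$y_1^2+y_1=\eta u+\frac{\eta^4}{u}+\eta^2,\qquad
y_2^2+y_2=\eta^2u+\frac{\eta^4}{u+1}\,.$$
It has $21$ points over $\F_8$. Over $\F_{512}$, where $m=45$, it has
$513-4\cdot45=333$ points, and so attains the lower Serre-Weil bound.

\end{itemize}

\end{document}
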